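\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=3cm,vmargin=3cm]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cL}{\mathcal L}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\CB}{CB}
\DeclareMathOperator{\PD}{PD}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{atheorem}{Theorem}
\renewcommand{\theatheorem}{\Alph{atheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{On the high-dimensional cohomology of Hecke congruence subgroups of $\SL_n(\Z)$}
\author{Claude}
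\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the rational cohomology of the subgroups $\Gamma_0(N)$ and $\Gamma_1(N)$ of $\SL_n(\Z)$ vanishes in degree $\binom n2-i$ for $i\le 2$ and $n\ge \log_2N+3i+2$. The corresponding homology with Steinberg coefficients vanishes integrally. A slightly finer form of this range is optimal up to an additive constant for $\Gamma_1(3^k)$, and is exact in the top degree for $N=2^a3^b$. The proof rests on a bound for the syzygies of the Steinberg module in the presence of a level structure. The same results hold in every codimension if Rognes' connectivity conjecture is true for $\Z$. We do not prove that conjecture, but we show that it follows from a statement about generators of the top homology of the common basis complex.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Steinberg modules and Borel--Serre duality}

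The Steinberg module $\St_n(\Q)$ is the top reduced homology group of the Tits building of $\Q^n$. By Borel--Serre \cite{BS}, a finite index subgroup $\Gamma\subseteq\SL_n(\Z)$ has virtual cohomological dimension $\binom n2$, and
\begin{equation}\label{eq:BS}
H^{\binom n2-i}(\Gamma;\Q)\cong H_i(\Gamma;\St_n(\Q)\otimes\Q).
\end{equation}
Church--Farb--Putman \cite{CFP} conjectured that these groups vanish for $\Gamma=\SL_n(\Z)$ and $n\geq i+2$. The cases $i=0,1,2$ were settled by Lee--Szczarba \cite{LS}, Church--Putman \cite{CP} and Br\"uck--Miller--Patzt--Sroka--Wilson \cite{BMPSW}. Deng \cite{Deng} recently gave a proof for all $i$ using automorphic forms.

In this paper we ask how the vanishing range depends on a level structure. Let $A$ be a finite abelian group and $\psi\colon\Z^n\to A$ a homomorphism. Put
\[
\Gamma(\psi)=\{g\in\SL_n(\Z)\mid \psi\circ g=\psi\}.
\]
If $\psi$ is the last coordinate modulo $N$, this is $\Gamma_1(N)$. It is normal in $\Gamma_0(N)$, the stabiliser of $\ker\psi$. Writing $|A|=p_1\cdots p_k$ as a product of primes, we set
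\[
m(A)=\sum_{j=1}^k\lfloor\log_2p_j\rfloor\le\log_2|A|.
\]

\subsection{Resolutions of Steinberg modules}

The module $\St_n(\Q)$ has generators due to Ash--Rudolph \cite{AR}, relations due to Bykovski\u\i\ \cite{Byk}, and relations among the relations due to \cite{BMPSW}. Each of these involves a bounded number of vectors in an essential way. The remaining vectors span lines that split off from $\Z^n$. We show that these lines can be required to lie in $\ker\psi$, at a cost of $m(A)$ further essential vectors.

To state this, let $\cL$ be a set of lines in $\Z^n$. In Section~\ref{sec:def} we recall a Koszul complex with homology groups $T_i(\Z^n;\cL)$. These measure the $i$-th syzygies of $\St_n(\Q)$ that do not come from lower rank by adding lines in $\cL$. Let $\cL_\psi$ be the set of lines in $\ker\psi$.

\begin{atheorem}\label{thmA}
For $i\le2$ and $n>m(A)+3i$, we have $T_i(\Z^n;\cL_\psi)=0$.
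\end{atheorem}

For $i=0$, this says that $\St_n(\Q)$ is generated by integral apartment classes in which all but at most $m(A)$ lines lie in $\ker\psi$.

\subsection{Applications to the cohomology of congruence subgroups}

\begin{atheorem}\label{thmB}
Let $\Gamma\subseteq\SL_n(\Z)$ contain $\Gamma(\psi)$ as a normal subgroup. For $i\le2$ and $n\ge m(A)+3i+2$,
\[
H_i(\Gamma;\St_n(\Q))=0\qquad\text{and}\qquad H^{\binom n2-i}(\Gamma;\Q)=0.
\]
In particular, this holds for $\Gamma_0(N)$ and $\Gamma_1(N)$ if $i\le 2$ and $n\ge\lfloor\log_2N\rfloor+3i+2$.
\end{atheorem}

The closest earlier work concerns $\Gamma_0(p)$ for $p$ prime. Abdelnaim \cite{Abd} proved that its top rational cohomology vanishes for $n\ge(p+14)/6$, and Abdelnaim--Miller \cite{AM} extended this to codimensions one and two. Theorem~\ref{thmB} gives a range that is logarithmic in the level, allows any level, and holds integrally for Steinberg homology. For integral vanishing in the case $A=0$, see Miller--Patzt--Putman \cite{MPP}.

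The term $m(A)$ cannot be removed. Let $\Omega(N)$ be the number of prime factors of $N$, counted with multiplicity.

\begin{atheorem}\label{thmC}
Let $n\geq2$.
\begin{enumerate}
\item If $n\le\Omega(N)+1$, then $H^{\binom n2}(\Gamma_0(N);\Q)\ne0$.
\item If $N=N_1\cdots N_k$ with all $N_j\ge3$, and $n=k+i$ with $0\le i\le k$, then $H^{\binom n2-i}(\Gamma_1(N);\Q)\ne0$.
\end{enumerate}
\end{atheorem}

For $N=2^a3^b$ we have $m(\Z/N)=a+b$. So the top rational cohomology of $\Gamma_0(N)$, and hence of $\Gamma_1(N)$, is nonzero exactly when $n\le a+b+1$. For $N=3^k$ and $i\le\min(2,k)$, the codimension-$i$ cohomology of $\Gamma_1(N)$ is nonzero for $n=k+i$ and zero for $n\ge k+3i+2$. We prove no comparable lower bound for prime levels.

\subsection{Higher codimensions and Rognes' conjecture}

The \emph{common basis complex} $\CB_n(\Z)$ has the proper nonzero summands of $\Z^n$ as vertices. A set of summands is a simplex if each is spanned by a subset of one basis of $\Z^n$. Rognes \cite{Rog} conjectured that $\CB_n(\Z)$ is $(2n-4)$-connected. Br\"uck--Miller--Piterman \cite{BMP} disproved the analogous statement for several Euclidean number rings, and left the case of $\Z$ open.

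A copy of the root system $A_r$ generating $\Z^r$ gives classes in $\widetilde H_{2r-3}(\CB_r(\Z))$. Let $\mathrm G(r)$ be the statement that these classes, taken over all such copies, generate this group. Definition~\ref{def:G} makes this precise.

\begin{atheorem}\label{thmD}
Suppose that $\mathrm G(r)$ holds for all $r\le k$.
\begin{enumerate}
\item For $n\ge4$, the complex $\CB_n(\Z)$ is $\min(2n-4,\,n+k-3)$-connected.
\item Theorems~\ref{thmA} and~\ref{thmB} hold for all $i\le k-1$.
\end{enumerate}
Moreover, if Rognes' conjecture holds for $\Z$, then Theorems~\ref{thmA} and~\ref{thmB} hold for all $i$.
\end{atheorem}

Rognes' conjecture for $\Z$ is known for $n\le4$ (see \cite[Section 1]{BMP}), so it follows if $\mathrm G(r)$ holds for all $r$. Cycles of type $A$ underlie Goncharov's modular complex \cite{Gon}. Charlton--Radchenko--Rudenko \cite[Conjecture 3]{CRR} proposed a generating set for the same homology group, and used it together with Rognes' conjecture. Theorem~\ref{thmD} shows that a generation statement of this kind already implies the connectivity.

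This paper falls short of the main problem, which is an integral vanishing range linear in $i$ in all codimensions. Theorems~\ref{thmA} and~\ref{thmB} are unconditional only for $i\le2$, and Theorem~\ref{thmD} is conditional.

\subsection{Proof structure and paper outline}

Section~\ref{sec:def} contains the definitions and states the input from \cite{BMPSW}. In Section~\ref{sec:halving} we pass from the set of all lines to $\cL_\psi$ in $m(A)$ steps. Each step halves the allowed values of $\psi$ and costs one in the rank, independently of the homological degree. Section~\ref{sec:AB} proves Theorems~\ref{thmA} and~\ref{thmB}. The passage to group homology there adapts arguments of Ash--Putman--Sam \cite{APS} and Miller--Nagpal--Patzt \cite{MNP}. Section~\ref{sec:C} proves Theorem~\ref{thmC}, using versions of the product and coproduct on Steinberg homology studied in \cite{AMP,BCGP}. Section~\ref{sec:D} proves Theorem~\ref{thmD}. It uses the Euclidean algorithm in the manner of Maazen \cite{Maa} and Church--Putman \cite{CP}.

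\section{Definitions}\label{sec:def}

A \emph{lattice} is a finitely generated free abelian group, and a \emph{line} is a summand of rank one. We use the same letter for a line and for a generator of it. Throughout, $W$ denotes a summand of a fixed lattice $M$.

\subsection{Definition of $\St(W)$ and its product}

Let $\St(W)$ be the Steinberg module of $W\otimes\Q$, with $\St(W)=\Z$ in ranks $0$ and $1$. It is a subgroup of the free abelian group on complete flags of summands of $W$. It is generated by the apartment classes $[v_1,\dots,v_r]$, where the lines $v_1,\dots,v_r$ are a basis of $W\otimes\Q$. These classes are alternating in the $v_j$.

If $W=W_1\oplus W_2$, concatenation of apartments defines a product $\St(W_1)\otimes\St(W_2)\to\St(W)$. It is associative, equivariant, and graded-commutative with respect to rank \cite{MNP}. We write $u$ for the class $[u]$ of a line. If $u,w$ is a basis of a lattice of rank two and $c=u\pm w$, then
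\begin{equation}\label{eq:manin}
[u,w]=[u,c]+[c,w].
\end{equation}

\subsection{Definition of $K(W;\cL)$ and $T_j(W;\cL)$}

A \emph{module} $X$ consists of an abelian group $X(W)$ for each summand $W$, and a map $X(W')\to X(W)$, $x\mapsto xu$, for each decomposition $W=W'\oplus u$ with $u$ a line. We require $(xu)w=-(xw)u$. The groups $\St(W)$ form a module.

\begin{definition}
Let $\cL$ be a set of lines in $M$. Put
\[
K_j(W;\cL;X)=\bigoplus_{(\sigma,W')}X(W'),
\]
where $\sigma=\{u_1,\dots,u_j\}\subseteq\cL$ is an unordered set and $W=W'\oplus u_1\oplus\dots\oplus u_j$. The differential is
\[
d(\sigma,x)=\sum_{u\in\sigma}(\sigma\setminus\{u\},xu).
\]
For $X=\St$, we write $K(W;\cL)$ for this complex and $T_j(W;\cL)$ for its homology. We omit $\cL$ if it is the set of all lines.
\end{definition}

These are the Koszul complexes of the apartment monoid of \cite{MNP}, restricted to the lines in $\cL$.

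\begin{lemma}\label{lem:homotopy}
Let $W=U\oplus W'$ and $y\in\St(U)$. The formula $(\sigma,x)\mapsto(\sigma,yx)$ defines a chain map $K(W';\cL)\to K(W;\cL)$, which is additive in $y$. It is null-homotopic if $U$ is a line in $\cL$.
\end{lemma}

\begin{proof}
The first statement follows from associativity. Let $U=c\in\cL$. For $x$ in the Steinberg module of a summand of rank $r$, put $h(\sigma,x)=(-1)^r(\sigma\cup\{c\},x)$. Then
\[
(dh+hd)(\sigma,x)=(-1)^r(\sigma,xc)=(\sigma,cx).\qedhere
\]
\end{proof}

\subsection{Definition of $\Sh(W)$ and $C(W)$}

A \emph{configuration} in $W$ is a finite set $S$ of lines spanning $W\otimes\Q$. Its \emph{degree} is $|S|-\rk W$. The oriented configurations span a chain complex $\Sh(W)$. Its differential is the alternating sum of deletions, where sets that do not span count as zero. This is the sharbly resolution of $\St(W)$; see \cite{LS,AGM}. Appending a line makes it a resolution by modules.

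A decomposition $W=W_1\oplus\dots\oplus W_s$ into nonzero summands is \emph{compatible} with $S$ if each line of $S$ lies in some $W_j$. The projections belonging to two compatible decompositions commute, since they are diagonal on the spanning set $S$. So there is a unique finest compatible decomposition. Its summands are the \emph{components} of $S$. A component of rank one is a \emph{coloop}, and $S$ is \emph{indecomposable} if it has exactly one component.

Deleting a line can only refine the components. Hence the decomposable configurations span a subcomplex of $\Sh(W)$. We let $C(W)$ be the quotient. For a set $\Sigma$ of lines, $C(W;\Sigma)\subseteq C(W)$ is the subcomplex spanned by the configurations contained in $\Sigma$. We let $\overline\Sh(W)$ be the quotient of $\Sh(W)$ by the configurations that have a coloop.

\begin{lemma}\label{lem:free}
\leavevmode
\begin{enumerate}
\item We have $T_j(W)\cong H_j(\overline\Sh(W))$.
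\item Let $F_e\to\dots\to F_0\to\St\to0$ be exact, where $F_j\subseteq\Sh_j$ is spanned by a family of configurations closed under adding and deleting coloops. If $j\le e$ and every configuration in $F_j(W)$ has a coloop, then $T_j(W)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $F$ be the module spanned by such a family. Its Koszul complex at $W$, for the set of all lines, is a direct sum over the configurations $S$ in $F(W)$. The summand for $S$ has a basis indexed by the subsets $\sigma$ of the set of coloops of $S$. It is a tensor product of acyclic two-term complexes, one for each coloop. So the homology is concentrated in degree zero, where it is spanned by the configurations without coloops.

The Koszul complex is an exact functor of the module. Applying it to $\Sh$ gives (1). For (2), let $Z_j$ be the image of $F_j$ in the next term of the sequence. By dimension shifting, $T_j(W)$ injects into the zeroth Koszul homology of $Z_j$ at $W$. This is a quotient of the zeroth Koszul homology of $F_j$, which vanishes.
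\end{proof}

\begin{definition}
Let $R,e\ge0$. A set $\cL$ of lines in $M$ is \emph{$(R,e)$-bounded} if $T_j(W;\cL)=0$ for all $j\le e$ and all summands $W$ with $\rk W>R+3j$. Let $\mathrm S(e)$ be the statement that, in every lattice, the set of all lines is $(0,e)$-bounded.
\end{definition}

We use the following theorem, which is trivial in ranks $0$ and $1$.

\begin{theorem}[{\cite[Theorem A]{BMPSW}}]\label{thm:source}
Let $F_j(W)\subseteq\Sh_j(W)$ be spanned by the following configurations:
\begin{itemize}
\item for $j=0$, the bases of $W$;
\item for $j=1$, a basis together with a signed sum of two or three of its vectors;
\item for $j=2$, a basis together with two signed sums of two of its vectors, where the two sums involve three or four basis vectors altogether.
\end{itemize}
Then $F_2(W)\to F_1(W)\to F_0(W)\to\St(W)\to0$ is exact.
\end{theorem}

Among these configurations, those without coloops have rank $0$, at most $3$, and at most $4$, respectively. Lemma~\ref{lem:free} therefore gives the following.

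\begin{corollary}\label{cor:S2}
The statement $\mathrm S(2)$ holds.
\end{corollary}

\section{Shrinking the set of lines}\label{sec:halving}

This section contains the main step. The important point is that the constant $R$ increases by one while the slope $3$ stays the same. So the step can be repeated.

\begin{proposition}\label{prop:step}
Let $\cL'\subseteq\cL$ be sets of lines in $M$ with the following property: whenever $u,w\in\cL\setminus\cL'$ form a basis of a summand of rank two, one of the lines $u+w$, $u-w$ lies in $\cL'$. If $\cL$ is $(R,e)$-bounded, then $\cL'$ is $(R+1,e)$-bounded.
\end{proposition}

\begin{proof}
We show by induction on $j\le e$ that $T_j(W;\cL')=0$ for $\rk W>R+1+3j$.

Filter $K(W;\cL)$ by the number of lines of $\sigma$ that lie in $\cL\setminus\cL'$. This gives a spectral sequence
\[
E^1_{s,t}=\bigoplus_{(\tau,W')}T_t(W';\cL')\Longrightarrow T_{s+t}(W;\cL).
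\]
Here $\tau$ is a set of $s$ lines in $\cL\setminus\cL'$, and $W$ is the direct sum of $W'$ and these lines. We have $E^1_{0,j}=T_j(W;\cL')$. Up to sign, the differential $d^1\colon E^1_{1,j}\to E^1_{0,j}$ is given by the products of Lemma~\ref{lem:homotopy}.

Let $n=\rk W>R+3j$. Then $E^\infty_{0,j}=0$, because $\cL$ is $(R,e)$-bounded. For $s\ge2$, the source of the differential $d^s$ into position $(0,j)$ is a subquotient of $E^1_{s,j-s+1}$. This group vanishes by induction, since
\[
n-s>R+3j-s\ge R+1+3(j-s+1).
\]
So $d^1$ is onto. In other words, $T_j(W;\cL')$ is generated by products $uz$ with $W=u\oplus W'$, $u\in\cL\setminus\cL'$ and $z\in T_j(W';\cL')$.

If $n>R+1+3j$, we can apply this to $W'$ as well. Then $T_j(W;\cL')$ is generated by products $[u,w]z$, where
\[
W=u\oplus w\oplus W'',\qquad u,w\in\cL\setminus\cL',\qquad z\in T_j(W'';\cL').
\]
Choose $c=u\pm w$ in $\cL'$. By \eqref{eq:manin},
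\[
[u,w]z=u(cz)+c(wz).
\]
Both terms vanish by Lemma~\ref{lem:homotopy}.
\end{proof}

\begin{lemma}\label{lem:chain}
Let $A$ be a finite abelian group and $m=m(A)$. There are subsets
\[
A=X_0\supseteq X_1\supseteq\dots\supseteq X_m=\{0\},
\]
each closed under negation, such that for all $a,b\in X_{l-1}\setminus X_l$, one of $a+b$, $a-b$ lies in $X_l$.
\end{lemma}

\begin{proof}
Take a composition series of $A$. Preimages of suitable chains in the composition factors can be concatenated, so it is enough to treat $A=\Z/p$.

Let $X_l$ consist of the classes of integers of absolute value at most $x_l=\lfloor p/2^{l+1}\rfloor$. Then $X_0=A$, and $X_l=\{0\}$ for $l=\lfloor\log_2p\rfloor$. After changing signs, two elements of $X_{l-1}\setminus X_l$ are represented by integers in $[x_l+1,x_{l-1}]$. Since $x_{l-1}\le2x_l+1$, their difference has absolute value at most $x_l$.
\end{proof}

\section{Proof of Theorem~\ref{thmA} and Theorem~\ref{thmB}}\label{sec:AB}

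Fix $\psi\colon M=\Z^n\to A$ and put $m=m(A)$. We prove both theorems for $i\le e$ under the assumption $\mathrm S(e)$. By Corollary~\ref{cor:S2}, this assumption holds for $e=2$.

\begin{proof}[Proof of Theorem~\ref{thmA}]
Take subsets $X_l$ as in Lemma~\ref{lem:chain}, and let $\cL_l$ be the set of lines $u$ with $\psi(u)\in X_l$. The set $\cL_0$ of all lines is $(0,e)$-bounded. Each pair $\cL_l\subseteq\cL_{l-1}$ satisfies the hypothesis of Proposition~\ref{prop:step}. So $\cL_m=\cL_\psi$ is $(m,e)$-bounded.
\end{proof}

For a summand $W$, let $G(W)\subseteq\GL(W)$ be the stabiliser of $\psi|_W$. Let $\chi$ denote either the trivial module $\Z$ or $\Z$ twisted by the determinant, and put
\[
\mathcal H_i(W)=H_i(G(W);\St(W)\otimes\chi).
\]

\begin{proposition}\label{prop:GL}
If $i\le e$ and $\rk W>m+1+3i$, then $\mathcal H_i(W)=0$.
\end{proposition}

\begin{proof}
We use induction on $i$. The group $G(W)$ acts on $K(W;\cL_\psi)\otimes\chi$. Consider the spectral sequence
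\[
E^1_{s,t}=H_t(G(W);K_s(W;\cL_\psi)\otimes\chi)\Longrightarrow H_{s+t}(G(W);K(W;\cL_\psi)\otimes\chi).
\]
Since $\psi$ vanishes on the lines in $\sigma$, the stabiliser of an index $(\sigma,W')$ is $B_s\times G(W')$. Here $B_s$ is the group of signed permutations of $s$ letters. By Shapiro's lemma, $E^1_{s,t}$ is a sum of groups
\[
H_t(B_s\times G(W');\St(W')\otimes\chi),\qquad\rk W'=\rk W-s.
\]

Suppose that $\rk W>m+3i$. As $\cL_\psi$ is $(m,e)$-bounded, the abutment vanishes in degree $i$. For $s\ge2$, we have $\rk W'>m+1+3(i-s+1)$. By induction, $\mathcal H_t(W')=0$ for $t\le i-s+1$. The Lyndon--Hochschild--Serre spectral sequence then gives $E^1_{s,i-s+1}=0$. Hence
\[
d^1\colon E^1_{1,i}\to E^1_{0,i}=\mathcal H_i(W)
\]
is onto. For $s=1$, we have $\mathcal H_t(W')=0$ for $t<i$ by induction. So $\mathcal H_i(W')$ surjects onto the corresponding summand of $E^1_{1,i}$. It follows that $\mathcal H_i(W)$ is generated by the images of the maps $\mathcal H_i(W')\to\mathcal H_i(W)$ induced by $x\mapsto xu$, where $W=W'\oplus u$ and $\psi(u)=0$.

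If $\rk W>m+1+3i$, we apply this twice. Then $\mathcal H_i(W)$ is generated by the images of the maps
\[
\mu_y\colon\mathcal H_i(W'')\to\mathcal H_i(W)
\]
induced by $x\mapsto xy$. Here $W=W''\oplus U$ with $U\subseteq\ker\psi$ of rank two, and $y\in\St(U)$.

The map $\mu_y$ is additive in $y$. The group $\SL(U)$ lies in $G(W)$, centralises $G(W'')$, and acts trivially on $\chi$. Inner automorphisms act trivially on group homology, so $\mu_{gy}=\mu_y$ for $g\in\SL(U)$. The classes $[u,w]$ with $U=u\oplus w$ generate $\St(U)$ and form one $\SL(U)$-orbit. Thus \eqref{eq:manin} gives $\mu_{[u,w]}=2\mu_{[u,w]}$, and every $\mu_y$ is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
Let $i\le e$ and $n\ge m+3i+2$, and put $G=G(M)$. The group $\Gamma(\psi)$ has index at most two in $G$. If the index is two, then $\Z[G/\Gamma(\psi)]$ is an extension of the trivial module by the determinant module. In either case, Shapiro's lemma and Proposition~\ref{prop:GL} give
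\[
H_t(\Gamma(\psi);\St_n(\Q))=0\qquad\text{for all }t\le i.
\]
The Lyndon--Hochschild--Serre spectral sequence for $\Gamma(\psi)\trianglelefteq\Gamma$ now gives $H_i(\Gamma;\St_n(\Q))=0$. The statement about cohomology follows from \eqref{eq:BS}.
\end{proof}

\section{Proof of Theorem~\ref{thmC}}\label{sec:C}

We construct a class as a product and detect it on a parabolic subgroup. In this section, all coefficients are tensored with $\Q$.

\subsection{The setup}

Choose subgroups $A_1\subsetneq\dots\subsetneq A_k=\Z/N$ and a decomposition $M=\Z^n=M_1\oplus\dots\oplus M_k$ as follows.
\begin{itemize}
\item For part (1), take $k=n$ and $i=0$, and let all $M_j$ have rank one. Such a chain exists because $n\le\Omega(N)+1$ and we allow $A_1=0$.
\item For part (2), put $A_0=0$ and let $A_j/A_{j-1}$ have order $N_j$. Let $i$ of the $M_j$ have rank two, and let the others have rank one.
\end{itemize}
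Choose $\psi\colon M\to\Z/N$ with $\psi(M_j)=A_j$. The group $\SL_n(\Z)$ acts transitively on surjections $\Z^n\to\Z/N$. So we may take $\Gamma$ to be the stabiliser of $\ker\psi$ in part (1), and $\Gamma(\psi)$ in part (2).

Let $F$ be the flag with $F_j=M_1\oplus\dots\oplus M_j$. Every flag $F'$ in the orbit $\Gamma F$ satisfies $\psi(F'_j)=A_j$. Put
\[
S_{F'}=\bigotimes_j\St(F'_j/F'_{j-1}).
\]
Keeping only the complete flags that refine $F'$ defines a map $\Delta_{F'}\colon\St(M)\to S_{F'}$. It sends an apartment class to zero unless every $F'_j$ is spanned by lines of the apartment. In that case, it gives the tensor product of the induced apartment classes, up to sign.

The sum of the $\Delta_{F'}$ over $F'\in\Gamma F$ is $\Gamma$-equivariant. Let $\Gamma_F$ be the stabiliser of $F$, and let $L$ be its image in $\prod_j\GL(F_j/F_{j-1})=\prod_j\GL(M_j)$. By Shapiro's lemma, we obtain a map
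\[
\delta\colon H_i(\Gamma;\St(M))\to H_i(\Gamma_F;S_F)\to H_i(L;S_F).
\]

\subsection{The class}

Let $\Lambda_j\subseteq\SL(M_j)$ be the principal congruence subgroup of level $N$, and put $\Lambda=\prod_j\Lambda_j\subseteq\Gamma_F$. If $M_j$ has rank one, then $\Lambda_j$ is trivial. If $M_j$ has rank two, then $N\ge3$. So $\Lambda_j$ is free, and the stabiliser of a line in it is unipotent. In this case $H_1(\Lambda_j;\St(M_j))\cong\Q$ is the top homology of a compactified modular curve, and $\GL(M_j)$ acts on it by the determinant.

It follows that $H_i(\Lambda;S_F)\cong\Q$. Let $z$ be a generator. The product $\mu\colon S_F\to\St(M)$ gives a class $\mu_*z\in H_i(\Gamma;\St(M))$.

\begin{proof}[Proof of Theorem~\ref{thmC}]
By \eqref{eq:BS}, it suffices to show that $\delta\mu_*z\ne0$. This element is a sum over the $\Lambda$-orbits of flags $F'\in\Gamma F$. An orbit can contribute only if each $F'_j$ is the direct sum of its intersections with the $M_l$.

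Suppose that some $F'_j$ meets a block $M_l$ of rank two in a line. The stabiliser of $F'$ in $\Lambda_l$ is then unipotent, and acts trivially on the graded pieces of $F'$. So the stabiliser of $F'$ in $\Lambda$ acts on these pieces through a product of fewer than $i$ free groups. The contribution of the orbit factors through $H_i$ of this product, and is therefore zero.

Otherwise, each $F'_j$ is a sum of blocks. As $\psi(F'_j)=A_j$, only $M_1,\dots,M_j$ can occur. Comparing ranks gives $F'=F$. Since $\Delta_F\mu=\pm\mathrm{id}$, the element $\delta\mu_*z$ is, up to sign, the image of $z$ in
\[
H_i(L;S_F)=H_i(\Lambda;S_F)_{L/\Lambda}.
\]

An element $(g_j)\in L$ multiplies $z$ by the product of the $\det g_j$ over the blocks of rank two. In part (1), this product is empty. In part (2), suppose that $M_j$ has rank one. Then $g_j=\pm1$ acts trivially on the cyclic group $A_j/A_{j-1}$ of order at least three, so $g_j=1$. The product is therefore the determinant of an element of $\Gamma$, which is $1$. In both parts $L$ fixes $z$, so the image of $z$ is nonzero.
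\end{proof}

\section{Proof of Theorem~\ref{thmD}}\label{sec:D}

We will use the following consequence of the K\"unneth theorem. Suppose that complexes of free abelian groups have no homology below degrees $d_1,\dots,d_s$, respectively. Then their tensor product has none below degree $d_1+\dots+d_s$.

\subsection{The complexes $C(M)$ and $\CB_n(\Z)$}

\begin{lemma}\label{lem:CB}
For $n\ge2$, we have $H_e(C(\Z^n))\cong\widetilde H_{n+e-2}(\CB_n(\Z))$. For $n\ge4$, the complex $\CB_n(\Z)$ is simply connected.
\end{lemma}

\begin{proof}
Let $\Delta$ be the full simplex on the lines of $\Z^n$. Let $D\subseteq\Delta$ consist of the sets that do not span or are decomposable. Then $C_e(\Z^n)$ is the relative chain group $C_{n+e-1}(\Delta,D)$, so $H_e(C(\Z^n))\cong\widetilde H_{n+e-2}(D)$. The complex $D$ contains the $(n-2)$-skeleton of $\Delta$, so it is simply connected for $n\ge4$. It remains to show that $D\simeq\CB_n(\Z)$.

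Let $\PD_n$ be the poset of nonempty sets of proper nonzero summands whose sum is direct and is a summand. Here $d\le d'$ if each member of $d$ lies in a member of $d'$. Br\"uck--Piterman--Welker \cite{BPW} proved that $\PD_n\simeq\CB_n(\Z)$; see also \cite[Theorem 2.8]{BMP}.

Regard a simplex of $D$ as a configuration in the summand that it spans rationally, and send it to its set of components. This is a map of posets to $\PD_n$. The preimage of $\{d'\mid d'\le d\}$ is the face poset of the simplex on all lines lying in a member of $d$. It is contractible, so Quillen's fibre theorem \cite{Qui} shows that the map is a homotopy equivalence.
\end{proof}

\begin{lemma}\label{lem:CtoS}
Suppose that $H_e(C(\Z^r))=0$ for all $r\geq1$ and all $e<\min(r-1,k)$. Then $\mathrm S(k-1)$ holds.
\end{lemma}

\begin{proof}
Filter $\overline\Sh(W)$ by the number of components. The graded pieces are sums of complexes $C(W_1)\otimes\dots\otimes C(W_s)$, where $W=W_1\oplus\dots\oplus W_s$ and $r_l=\rk W_l\ge2$. If such a complex has homology in a degree $j<k$, then
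\[
j\ge\sum_l(r_l-1)\ge\tfrac12\rk W.
\]
By Lemma~\ref{lem:free}, $T_j(W)=0$ for $j<k$ and $\rk W>2j$.
\end{proof}

\begin{definition}\label{def:G}
A \emph{type $A$ system} in a lattice $W$ of rank $r$ is a set of lines
\[
\mathcal A=\{x_a-x_b\mid 0\le a<b\le r\},
\]
where $x_0=0$ and $x_1,\dots,x_r$ is a basis of $W$. The statement $\mathrm G(r)$ says that $H_{r-1}(C(\Z^r))$ is generated by the images of the groups $H_{r-1}(C(\Z^r;\mathcal A))$, where $\mathcal A$ runs over the type $A$ systems.
\end{definition}

\subsection{The Euclidean algorithm}

Call a set $\Sigma$ of lines in $M$ a \emph{strip} if there are $\varphi\in\Hom(M,\Z)$ and $N\ge1$ with
\[
\{u\mid|\varphi(u)|<N\}\subseteq\Sigma\subseteq\{u\mid|\varphi(u)|\le N\}.
\]
The lines of a strip that lie in a given summand form a strip in that summand. Taking $\varphi=0$ shows that the set of all lines is a strip.

\begin{proposition}\label{prop:euclid}
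Suppose that $\mathrm G(r)$ holds for all $r\le k$. Let $\Sigma$ be a strip in a lattice $M$ of rank $n\ge1$. Then $H_e(C(M;\Sigma))=0$ for $e<\min(n-1,k)$.
\end{proposition}

\begin{proof}
We use induction on $n$. The case $n=1$ is vacuous, so let $n\ge2$. The set of all lines is an increasing union of strips for a nonzero $\varphi$, so we may assume that $\varphi\ne0$.

The lines in $\ker\varphi$ do not span, so their complex is zero. We add the remaining lines of $\Sigma$ one at a time, in order of increasing $|\varphi|$. There are countably many lines at each value, and homology commutes with increasing unions. So it suffices to consider a strip $\Sigma$ with parameters $\varphi,N$ and a line $v\notin\Sigma$ with $\varphi(v)=N$. We must show that
\[
Q=C(M;\Sigma\cup\{v\})/C(M;\Sigma)
\]
has no homology below degree $\min(n-1,k)$.

\smallskip\noindent
\emph{Step 1: The complexes $I$ and $J$.}
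Let $\bar W$ be a summand of $M/v$ of rank $r\ge1$, and let $W\subseteq M$ be its preimage. For a finite set $S\subseteq\Sigma$ of lines in $W$, let $\bar S$ be the set of lines of $\bar W$ that contain their images. Let $J(\bar W)$ be spanned by the oriented sets $S$ for which $\bar S$ is an indecomposable configuration in $\bar W$. We place $S$ in degree $|S|-r$. In the differential, faces that fail this condition count as zero.

Sending $S$ to $\bar S$ if $|S|=|\bar S|$, and to zero otherwise, defines a chain map $J(\bar W)\to C(\bar W)$. Filter both sides by $|\bar S|$. The graded piece of $J(\bar W)$ belonging to $\bar S$ is a tensor product over the lines of $\bar S$. Each factor is the chain complex of the full simplex on the lines of $\Sigma$ lying over that line. This simplex is nonempty, because a primitive vector of $\bar W$ has a lift $w$ with $0\le\varphi(w)<N$. So $J(\bar W)\to C(\bar W)$ is a quasi-isomorphism.

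Let $I(\bar W)\subseteq J(\bar W)$ be spanned by the sets $S$ that lie in a complement of $v$ in $W$. Such a set determines its complement, so
\[
I(\bar W)=\bigoplus_{W=v\oplus W'}C(W';\Sigma).
\]
By induction, neither $I(\bar W)$ nor $J(\bar W)$ has homology below degree $\min(r-1,k)$.

\smallskip\noindent
\emph{Step 2: Lifting type $A$ systems.}
Let $\mathcal A$ be the type $A$ system of a basis $\bar x_1,\dots,\bar x_r$ of $\bar W$. Choose lifts $x_a\in W$ with $0\le\varphi(x_a)<N$, and put $x_0=0$. These lifts span a complement $W'$ of $v$ in $W$, and
\[
|\varphi(x_a-x_b)|<N\qquad\text{for all }a,b.
\]
So the whole system $\mathcal A$ lifts to lines of $\Sigma$ in $W'$. Hence every cycle of $C(\bar W;\mathcal A)$ lifts to a cycle of $I(\bar W)$.

If $r\le k$, then $\mathrm G(r)$ now shows that $H_{r-1}(I(\bar W))\to H_{r-1}(J(\bar W))$ is onto. Together with Step 1, the long exact sequence gives, for every $r$,
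\begin{equation}\label{eq:JI}
H_e(J(\bar W)/I(\bar W))=0\qquad\text{for }e<\min(r,k).
\end{equation}

\smallskip\noindent
\emph{Step 3: The structure of $Q$.}
Let $S\subseteq\Sigma$ be finite and suppose that $S\cup\{v\}$ spans. Let $\bar W_1,\dots,\bar W_s$ be the components of $\bar S$. Let $W_l$ be the preimage of $\bar W_l$, and let $S_l$ be the set of lines of $S$ in $W_l$. We claim that $S\cup\{v\}$ is decomposable if and only if some $S_l$ lies in a complement of $v$ in $W_l$.

If $S_l$ lies in such a complement $W'$, then $M=W'\oplus\bigl(v+\sum_{t\ne l}W_t\bigr)$ is compatible with $S\cup\{v\}$. Conversely, let $M=M'\oplus M''$ be a compatible decomposition with $v\subseteq M''$. Its image in $M/v$ is compatible with $\bar S$. So the image of $M'$ contains some $\bar W_l$. Then $S_l$ lies in $M'\cap W_l$, which is a complement of $v$ in $W_l$. This proves the claim.

Filter $Q$ by the number of components of $\bar S$. By the claim, the graded pieces are sums of complexes
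\[
\bigotimes_{l=1}^sJ(\bar W_l)/I(\bar W_l),\qquad M/v=\bar W_1\oplus\dots\oplus\bar W_s.
\]
There is no shift in degree, because $|S\cup\{v\}|-n=\sum_l(|S_l|-\rk\bar W_l)$. By \eqref{eq:JI}, these complexes have no homology below degree
\[
\sum_l\min(\rk\bar W_l,k)\ge\min(n-1,k).
\]
So the same holds for $Q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmD}]
Suppose that $\mathrm G(r)$ holds for $r\le k$. Applying Proposition~\ref{prop:euclid} to the set of all lines gives $H_e(C(\Z^n))=0$ for $e<\min(n-1,k)$. Part (1) follows from Lemma~\ref{lem:CB} and the Hurewicz theorem. Lemma~\ref{lem:CtoS} gives $\mathrm S(k-1)$, so part (2) follows from Section~\ref{sec:AB}.

Finally, suppose that Rognes' conjecture holds for $\Z$. By Lemma~\ref{lem:CB}, $H_e(C(\Z^n))=0$ for all $e<n-1$. By Lemma~\ref{lem:CtoS}, $\mathrm S(e)$ holds for every $e$, and Section~\ref{sec:AB} applies in every degree.
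\end{proof}

\end{document}
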